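# Conjugacy classes of mixing actions: density, weak containment and turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bashtanov proved that every conjugacy class is dense in the space of mixing $\mathbb Z^d$-actions with the leash topology. We prove this for free mixing actions of every noncompact, locally compact, second countable amenable group, and in particular for all mixing flows. For arbitrary groups we determine the closure of the class of any mixing action that is not strongly ergodic. We also prove a local form of density, which is new even for $\mathbb Z$. It implies that mixing rank-one transformations cannot be classified by countable structures. Finally, we prove the infinite-measure analogue of Bashtanov's theorem, answering a question of Ryzhikov.

## 1. Introduction

Throughout, $G$ is a noncompact, locally compact, second countable group and $(X,\mu)$ is a standard nonatomic probability space. An *action* is a continuous homomorphism $g\mapsto a^g$ from $G$ to $\mathrm{Aut}(X,\mu)$. "Free" means essentially free. An action is *$k$-fold mixing* if
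$$\mu\Big(\bigcap_{i=1}^k (a^{g_i})^{-1}A_i\Big)\to\prod_{i=1}^k\mu(A_i)\qquad\text{as all } g_ig_j^{-1}\to\infty\ (i\ne j).$$
Mixing means $2$-fold mixing, and $\mathrm{Mix}(G)$ is the set of mixing actions.

An *observable* is a measurable map $\beta$ from $X$ to a finite set. For a tuple $\mathbf g=(g_1,\dots,g_r)$, let $L^a_\beta(\mathbf g)$ be the law of $(\beta(a^{g_1}x),\dots,\beta(a^{g_r}x))$. Write $\|P-Q\|=\max_E|P(E)-Q(E)|$. The balls of the pseudometrics
$$d_\beta(a,b)=\sup_{g\in G}\|L^a_\beta(e,g)-L^b_\beta(e,g)\|$$
form a base of the *leash topology* of Alpern and Tikhonov. In this topology $\mathrm{Mix}(G)$ is Polish [Al, T1, T2, T3].

Restricting the supremum to compact subsets of $G$ gives the weak topology on all actions. We write $b\prec a$ (*weak containment*) if $b$ lies in the weak closure of the conjugacy class of $a$.

A sequence of sets $Z_n$ is *asymptotically invariant* if $\mu(a^gZ_n\triangle Z_n)\to0$ uniformly on compact sets. The action is *strongly ergodic* if this forces $\mu(Z_n)(1-\mu(Z_n))\to0$.

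### Previous results

- Bashtanov proved that every conjugacy class is dense in $\mathrm{Mix}(\mathbb Z)$ [B1] and in $\mathrm{Mix}(\mathbb Z^d)$ [B2]. He deduced that rank one is generic.
- Tikhonov proved that the *generic* class is dense for general $G$ [T2, T3]. For finitely generated monotileable amenable groups, he proved density for products of two free mixing actions and for free mixing actions of positive entropy [T2].
- For $\mathbb R^d$, Engelgardt and Ryzhikov [ER, §3] noted in 2026 that density is known for Cartesian squares, by work of Tikhonov, but that Bashtanov's theorem is not available.
- In infinite measure, Ryzhikov proved density for Sidon rank-one constructions [R2]. He asked whether it holds for every mixing automorphism [R3, §5, Problem 8].

### New results

**Theorem A.** *If $G$ is amenable, the conjugacy class of every free mixing action is dense in $\mathrm{Mix}(G)$. In particular, every class is dense in $\mathrm{Mix}(\mathbb R^d)$. For countable amenable $G$, a mixing action has a dense class if and only if it is faithful.*

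No unimodularity or tiling assumption is needed. Theorem A comes from the following statement, which holds for all $G$ and also controls higher correlations.

**Theorem B.** *Let $k\ge2$, let $a,b$ be $k$-fold mixing, and suppose that $a$ is not strongly ergodic. Then $b\prec a$ if and only if, for every observable $\beta$ and every $\varepsilon>0$, some conjugate $c$ of $a$ satisfies*
$$\sup_{\mathbf g\in G^k}\|L^c_\beta(\mathbf g)-L^b_\beta(\mathbf g)\|<\varepsilon .$$
*In particular, if $a$ is mixing and not strongly ergodic, the leash closure of its class is exactly $\{b\in \mathrm{Mix}(G):b\prec a\}$.*

The approximation can be carried out in small steps without leaving a prescribed ball.

**Theorem C.**

1. *Let $a,b$ lie in an open $d_\beta$-ball $U\subset\mathrm{Mix}(G)$, with $b\prec a$ and $a$ not strongly ergodic. Let $W$ be a neighbourhood of $b$ and let $\theta>0$. Then there are $a=a_0,a_1,\dots,a_N$ in $U$ with $a_N\in W$ and $a_n=\psi_na_{n-1}\psi_n^{-1}$, where $\mu\{x:\psi_nx\ne x\}<\theta$.*
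2. *If $G$ is countable amenable or $G=\mathbb R^d$, the conjugation action on the space of free mixing actions is turbulent. Hence conjugacy is not classifiable by countable structures on any nonmeager invariant Borel subset. In particular, mixing rank-one transformations are not classifiable by countable structures.*

Nonclassifiability was known for rank-one transformations, by Foreman and Weiss [FW], and separately for mixing transformations [K2, §5]. The Foreman–Weiss theorem concerns weakly comeager sets. It does not apply to classes of mixing transformations, which are weakly meager.

**Theorem D.** *Let $G$ be countable amenable. The class of every free mixing infinite-measure-preserving action is leash dense among all mixing infinite-measure-preserving actions. For $G=\mathbb Z$ freeness is automatic, so Ryzhikov's question has a positive answer.*

The definitions for Theorem D are recalled in §7. Our last result shows that the hypothesis on strong ergodicity in Theorem B cannot be dropped.

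**Theorem E.** *The free group of countably infinite rank has free mixing actions $b\prec a$ such that $b$ is not in the leash closure of the class of $a$.*

### Method

We build many approximations of $b$ inside $a$. Each fails only on its own shell in $G$, and the shells are disjoint. We then glue the approximations along an almost invariant partition. The main step, Lemma 3, makes this partition almost independent of the approximations *uniformly over all tuples of times*.

The device of making each group element exceptional for boundedly many indices appears in [T2]. Uniform almost-independence statements go back to Ryzhikov [R1] and are the basis of [B1]. Convex combinations along almost invariant sets are familiar in the weak topology; see [AW].

## 2. Preliminaries

When $a$ is fixed, we write $gx=a^gx$ and $\alpha_{\mathbf g}(x)=(\alpha(g_1x),\dots,\alpha(g_rx))$. We use the following elementary facts.

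- **(F1)** $L^{\varphi a\varphi^{-1}}_\beta=L^a_{\beta\circ\varphi}$. If $\alpha$ and $\beta$ have the same law, then $\alpha=\beta\circ\varphi$ for some $\varphi\in\mathrm{Aut}(X,\mu)$ that is the identity on $\{\alpha=\beta\}$.
- **(F2)** Changing $\alpha$ on a set of measure $p$ changes $L^a_\alpha(g_1,\dots,g_r)$ by at most $rp$. If the law of $\alpha$ is within $p$ of $P$, a change on a set of measure at most $p$ makes it equal to $P$.
- **(F3)** $L^a_\alpha(g_1h,\dots,g_rh)=L^a_\alpha(g_1,\dots,g_r)$.
- **(F4)** For compact $K$, the indicators of the level sets of $\alpha_{\mathbf g}$, for $\mathbf g\in K^r$, form a compact subset of $L^2$.

A *window* is a compact symmetric subset of $G$ containing $e$. The *ratios* of a tuple are the elements $g_ig_j^{-1}$. A tuple is *$K$-bounded* if all its ratios lie in $K$. It *avoids* a set if none of its ratios lies in that set. For windows $K_0\subset K_1\subset\cdots$,
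$$\text{a $k$-tuple avoids all but at most $k^2$ of the shells }K_m\setminus K_{m-1}.\tag{1}$$

Suppose $c_n\to b$ weakly and $f$ is an indicator. The identity
$$\|f\circ c_n^g-f\circ b^g\|_2^2=2\|f\|_2^2-2\langle f\circ c_n^g,f\circ b^g\rangle$$
and (F4) show that the left side tends to $0$ uniformly on compact sets. With (F1) and (F3), this gives:

- **(F5)** If $b\prec a$, then for all $\beta,k,K$ and $\eta>0$ there is $\alpha$ with the law of $\beta$ such that $\|L^a_\alpha(\mathbf g)-L^b_\beta(\mathbf g)\|<\eta$ for all $K$-bounded tuples of length at most $k$.

For finite-valued random variables put
$$\operatorname{dep}(U,V)=\|\operatorname{law}(U,V)-\operatorname{law}U\otimes\operatorname{law}V\|.$$
This does not increase when $U$ and $V$ are replaced by functions of $U$ and of $V$, respectively. It changes by at most $2p$ when $U$ is changed on an event of probability $p$. It is at most $3p$ if $\operatorname{law}(U,V)$ is within $p$ of some product measure.

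**Lemma 1 (clusters).** *Let $a$ be $k$-fold mixing, $\zeta$ an observable, $K$ a window and $\eta>0$. Every sufficiently large window $K'\supset K^2$ has the following property. If a tuple $\mathbf g$ of length at most $k$ avoids $K'\setminus K$, then $g_ig_j^{-1}\in K$ defines an equivalence relation on the indices, and its classes $C$ satisfy*
$$\Big\|L^a_\zeta(\mathbf g)-\bigotimes_CL^a_\zeta(\mathbf g|_C)\Big\|<\eta .$$

*Proof.* If $g_ig_j^{-1}$ and $g_jg_l^{-1}$ lie in $K$, then $g_ig_l^{-1}\in K^2\subset K'$, so it lies in $K$. This proves transitivity.

Choose an entry $h_C$ from each class. A level set of $\zeta_{\mathbf g}$ has the form $\bigcap_Ch_C^{-1}A_C$, where $A_C$ is a level set of $\zeta_{\mathbf u}$ for a tuple $\mathbf u$ with entries in $K$. Moreover $h_Ch_{C'}^{-1}\notin K'$ for $C\ne C'$. The action is $r$-fold mixing for every $r\le k$. By (F4) and a finite net argument, this mixing is uniform over the possible sets $A_C$. ∎

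The next lemma is standard; compare [JS].

**Lemma 2.** *Let $a$ be ergodic but not strongly ergodic, and let $0<\delta<1$. There is an asymptotically invariant sequence with $\mu(Z_n)=\delta$ and $1_{Z_n}\to\delta$ weakly in $L^2$.*

*Proof.* For any asymptotically invariant sequence, the weak limit points of $1_{Z_n}-\mu(Z_n)$ are invariant and have mean zero. Hence $1_{Z_n}-\mu(Z_n)\to0$ weakly.

Let $T$ be the set of limits of $\mu(Z_n)$ over such sequences. It is closed by a diagonal argument, and it is stable under $t\mapsto1-t$. It is also stable under products: intersect one sequence with a sufficiently fast subsequence of another. Since $T$ contains some $t\in(0,1)$, it contains all the numbers $(1-t^n)^j$, which are dense in $[0,1]$. So $\delta\in T$, and a vanishing modification makes the measures exactly $\delta$. ∎

## 3. A uniformly independent selector

**Lemma 3.** *Let $a$ be $k$-fold mixing and not strongly ergodic. Given an observable $\xi$, a window $K$, an integer $N\ge1$ and $\varepsilon>0$, there is an observable $I:X\to\{1,\dots,N\}$ such that:*

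*(a) $I$ is uniformly distributed and independent of $\xi$;*

*(b) $\mu\{x:I(gx)\ne I(x)\}<\varepsilon$ for all $g\in K$;*

*(c) $\operatorname{dep}(I_{\mathbf g},\xi_{\mathbf g})<\varepsilon$ for all $\mathbf g\in G^k$.*

*Proof.* The parameters $\delta,M,\eta$ are chosen at the end. Put $\eta'=3(k+1)\eta$.

**Step 1: one small set for each scale.** We construct windows $K=K_0\subset\dots\subset K_M$ and indicators $z^1,\dots,z^M$ of sets of measure $\delta$. Write $\zeta^m=(\xi,z^1,\dots,z^m)$.

Given $K_{m-1}$ and $\zeta^{m-1}$, take $z^m$ far enough along the sequence of Lemma 2 that
$$\mu\{x:z^m(gx)\ne z^m(x)\}<\eta\qquad(g\in K_{m-1}),\tag{2}$$
and that $\operatorname{dep}(z^m_{\mathbf g},\zeta^{m-1}_{\mathbf g})<\eta$ for all $K_{m-1}$-bounded tuples of length at most $k$.

To see that the second condition can be met, use (F3) to assume that all $g_i\in K_{m-1}$. Then $z^m_{\mathbf g}=(z^m,\dots,z^m)$ outside a set of uniformly small measure. Also, the weak convergence in Lemma 2 is uniform on the compact family in (F4).

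Now obtain $K_m$ from Lemma 1, applied to $\zeta^m$, $K_{m-1}$ and $\eta$. If $\mathbf g$ avoids $K_m\setminus K_{m-1}$, factor over its classes and use the second condition on each class. This puts the law of $(z^m_{\mathbf g},\zeta^{m-1}_{\mathbf g})$ within $(k+1)\eta$ of a product measure. Thus, for tuples of length at most $k$,
$$\operatorname{dep}(z^m_{\mathbf g},\zeta^{m-1}_{\mathbf g})\le\eta'\quad\text{whenever $\mathbf g$ avoids }K_m\setminus K_{m-1}.\tag{3}$$

**Step 2: the selector.** For $w\in\{0,1\}^M$, let $\Phi(w)\in\{1,\dots,N\}$ be the position of the first $1$, reduced modulo $N$. Set $\Phi(0,\dots,0)=1$. Let $J=\Phi(z^1,\dots,z^M)$.

The tuple $(e)$ avoids every shell. By (3), the law of $\zeta^M$ is therefore within $M\eta'$ of $\operatorname{law}\xi\otimes\mathrm{Bernoulli}(\delta)^{\otimes M}$. A geometric variable with parameter $\delta$ has residue $j\in\{1,\dots,N\}$ with probability
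$$\frac{\delta(1-\delta)^{j-1}}{1-(1-\delta)^N}\ge\frac{1-N\delta}{N}.$$
So the law of $(\xi,J)$ is within
$$\sigma=M\eta'+(1-\delta)^M+N\delta$$
of $\operatorname{law}\xi\otimes\mathrm{Uniform}$.

Apply (F2) on each level set of $\xi$. We obtain $I$ satisfying (a), with $\mu\{I\ne J\}\le\sigma$. By (2), the measure in (b) is at most $M\eta+2\sigma$.

**Step 3: uniform independence.** Fix $\mathbf g\in G^k$. Call $m$ *good* if $\mathbf g$ avoids $K_m\setminus K_{m-1}$. By (3) and induction, the joint law of $\xi_{\mathbf g}$ and the variables $z^m_{\mathbf g}$ with $m$ good is within $M\eta'$ of the product of their laws.

Define $J'$ as we defined $J$, but with $z^m$ replaced by $0$ whenever $m$ is not good. Then $\operatorname{dep}(J'_{\mathbf g},\xi_{\mathbf g})\le3M\eta'$. By (1), $\mu\{J'\ne J\}\le k^2\delta$. Hence
$$\operatorname{dep}(I_{\mathbf g},\xi_{\mathbf g})\le3M\eta'+2k(k^2\delta+\sigma).$$
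This bound does not depend on $\mathbf g$. Choosing $\delta$ small, then $M$ large, and then $\eta$ small gives (b) and (c). ∎

## 4. Proof of Theorem B

The approximation property clearly implies $b\prec a$. Conversely, assume $b\prec a$ and fix $\beta$, $\varepsilon$ and $N>k^3/\varepsilon$.

**Step 1: approximations that fail on disjoint shells.** Put $\eta=\varepsilon/(k+2)$ and $K_0=\{e\}$. For $n=1,\dots,N$, use (F5) to choose $\alpha^n$ with the law of $\beta$ and with error less than $\eta$ on $K_{n-1}$-bounded tuples. Then choose $K_n$ by Lemma 1, for both $(a,\alpha^n)$ and $(b,\beta)$, with window $K_{n-1}$ and error $\eta$.

Factoring over classes gives, for tuples of length at most $k$,
$$\|L^a_{\alpha^n}(\mathbf g)-L^b_\beta(\mathbf g)\|<\varepsilon\quad\text{whenever $\mathbf g$ avoids }K_n\setminus K_{n-1}.\tag{4}$$

**Step 2: clusters of bounded size.** Let $\xi=(\alpha^1,\dots,\alpha^N)$. Starting from $\{e\}$, apply Lemma 1 successively $k^2+1$ times to both $(a,\xi)$ and $(b,\beta)$, with error $\varepsilon$. Call the last window $H$.

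By (1), each $k$-tuple $\mathbf g$ avoids one of the resulting shells. So its indices split into classes $C$ such that each $\mathbf g|_C$ is $H$-bounded and
$$\Big\|L^a_\xi(\mathbf g)-\bigotimes_CL^a_\xi(\mathbf g|_C)\Big\|<\varepsilon,\qquad\Big\|L^b_\beta(\mathbf g)-\bigotimes_CL^b_\beta(\mathbf g|_C)\Big\|<\varepsilon.\tag{5}$$

**Step 3: gluing.** Take $I$ from Lemma 3 for $\xi,H,N,\varepsilon$, and set
$$\alpha(x)=\alpha^{I(x)}(x).$$
By (a), $\alpha$ has the law of $\beta$.

Fix $\mathbf g\in G^k$. For $\mathbf i\in\{1,\dots,N\}^k$, let $Q_{\mathbf i}$ be the law of $(\alpha^{i_j}(g_jx))_{j\le k}$. Since $\alpha_{\mathbf g}$ is a function of $(I_{\mathbf g},\xi_{\mathbf g})$, (c) gives
$$\Big\|L^a_\alpha(\mathbf g)-\sum_{\mathbf i}\mu\{I_{\mathbf g}=\mathbf i\}\,Q_{\mathbf i}\Big\|<\varepsilon .$$

Call $\mathbf i$ *regular* if it is constant on each class $C$ and $\mathbf g$ avoids $K_{i_j}\setminus K_{i_j-1}$ for every $j$. By (b), (a) and (1), the probability that $I_{\mathbf g}$ is not regular is at most $k\varepsilon+k^3/N$.

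Let $\mathbf i$ be regular, with value $i_C$ on $C$. By (5), $Q_{\mathbf i}$ is within $\varepsilon$ of $\bigotimes_CL^a_{\alpha^{i_C}}(\mathbf g|_C)$. By (4), this product is within $k\varepsilon$ of $\bigotimes_CL^b_\beta(\mathbf g|_C)$. By (5) again, the latter is within $\varepsilon$ of $L^b_\beta(\mathbf g)$. Altogether,
$$\|L^a_\alpha(\mathbf g)-L^b_\beta(\mathbf g)\|\le(2k+4)\varepsilon\qquad\text{for all }\mathbf g\in G^k.$$
Since $\varepsilon$ is arbitrary, (F1) finishes the proof. ∎

For countable groups, one conjugacy can serve for all orders at once.

**Corollary 4.** *Let $G$ be countable. Let $b\prec a$ be mixing of all orders, with $a$ not strongly ergodic. For every finite partition and every $\varepsilon>0$, some conjugate $c$ of $a$ satisfies*
$$\Big|\mu\Big(\bigcap_{i\le r}c^{g_i}A_i\Big)-\mu\Big(\bigcap_{i\le r}b^{g_i}A_i\Big)\Big|<\varepsilon$$
*for all $r$, all $g_i\in G$ and all atoms $A_i$.*

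*Proof.* We may assume that the $g_i$ are distinct and that all atoms have measure at most some $p<1$. The sum $\sum_{i\le r}1_{b^{g_i}A_i}$ has mean at most $pr$. By mixing, its variance is $o(r^2)$, uniformly in the $g_i$ and $A_i$. By Chebyshev's inequality, for some $k$ all such $b$-intersections of length $k$ have measure less than $\varepsilon/2$.

Apply Theorem B with this $k$ and error $\varepsilon/2$. This handles $r\le k$. For $r>k$, both measures are less than $\varepsilon$. ∎

The preprint [O] announces that every mixing transformation is mixing of all orders. Granting this, Corollary 4 applies to any two mixing transformations, by the next proposition. We do not otherwise use [O].

## 5. Proof of Theorem A

The following conjugacy lemma for the weak topology is well known for countable groups [FW, K2]. We prove it in the generality we need. The random labelling is in the spirit of [AW].

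**Proposition 5.** *If $G$ is amenable and $a$ is free, then $b\prec a$ for every action $b$. In particular, $a$ is not strongly ergodic.*

*Proof.* By Mackey's point realization theorem, take $a$ and $b$ to be Borel actions. After discarding an invariant null set, $a$ is free everywhere. Its orbits are null, since $G$ has no nonzero finite invariant measure.

**Step 1: approximately equivariant maps to $G$.** By [K1], there is a Borel set $Y$ meeting every orbit in a nonempty countable set. The Lusin–Novikov theorem gives a Borel map $\pi:X\to Y$ with $\pi(x)\in Gx$. Let $R$ be the orbit relation restricted to $Y$.

Amenability gives probability densities $f_n$, with respect to left Haar measure, such that $\|f_n(g\,\cdot)-f_n\|_1\to0$ for all $g$. For $y\in Y$, let $\lambda^n_y$ be the image of $f_n(h)\,dh$ under $h\mapsto\pi(h^{-1}y)$. These are probability measures on the $R$-class of $y$, Borel in $y$. If $y'=gy\in Y$, then
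$$\|\lambda^n_{y'}-\lambda^n_y\|_1\le\|f_n(g\,\cdot)-f_n\|_1\to0 .$$

The Connes–Feldman–Weiss theorem ([CFW]; [KM, Theorem 10.1]) says that a countable Borel equivalence relation admitting such measures is hyperfinite almost everywhere, for any Borel probability measure. So on a $\pi_*\mu$-conull Borel set, $R$ is an increasing union of Borel equivalence relations $R_n$ with finite classes.

Fix a Borel linear order on $Y$, and let $p_n(x)$ be the least point of the $R_n$-class of $\pi(x)$. Define $h_n(x)\in G$ by $x=h_n(x)p_n(x)$. For each $g$,
$$e_n(g):=\mu\{x:p_n(gx)\ne p_n(x)\}\to0 .$$
Outside this exceptional set, freeness gives $h_n(gx)=gh_n(x)$.

**Step 2: random copies of $b$.** The law of $p_n$ is nonatomic, because orbits are null. Choose a Borel function $q_n$ of $p_n$ that is uniformly distributed on $\{1,\dots,n\}$. Let $w_1,\dots,w_n$ be independent random points with law $\mu$. Given an observable $\beta$, put
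$$\alpha_n(x)=\beta\big(b^{h_n(x)}w_{q_n(x)}\big).$$

Fix $g$. If $p_n(gx)=p_n(x)$, the random pair $(\alpha_n(x),\alpha_n(gx))$ has law $L^b_\beta(e,g)$. The pairs belonging to $x$ and $x'$ are independent unless $\{q_n(x),q_n(gx)\}$ meets $\{q_n(x'),q_n(gx')\}$. This happens on a set of $\mu\otimes\mu$-measure at most $4/n$.

Thus each entry of $L^a_{\alpha_n}(e,g)$ has variance at most $4/n$, and its mean is within $e_n(g)$ of the corresponding entry of $L^b_\beta(e,g)$.

Let $\nu$ be the sum of the point mass at $e$ and a finite measure equivalent to Haar measure. By dominated convergence, we can fix realizations of the $\alpha_n$ such that
$$\int\|L^a_{\alpha_n}(e,g)-L^b_\beta(e,g)\|\,d\nu(g)\to0.$$
By (F2), we may assume that each $\alpha_n$ has exactly the law of $\beta$.

**Step 3: uniformity on compact sets.** For a complex function $u$ on the range of $\beta$, consider the continuous positive definite functions
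$$g\mapsto\int u(\alpha_n(gx))\,\overline{u(\alpha_n(x))}\,d\mu(x).$$
They converge weak-$*$ in $L^\infty(G)$ to the corresponding function for $(b,\beta)$, and all have the same value at $e$ as the limit.

By Raikov's theorem [BHV, Theorem C.5.6], weak-$*$ convergence of normalized positive definite functions to a normalized limit is uniform on compact sets. By polarization, $L^a_{\alpha_n}(e,g)\to L^b_\beta(e,g)$ uniformly on compact sets. By (F1), $b\prec a$.

Taking $b$ trivial gives asymptotically invariant sets of measure $1/2$. ∎

*Proof of Theorem A.* The first assertion follows from Proposition 5 and Theorem B with $k=2$.

For an ergodic $\mathbb R^d$-action, almost every stabilizer equals the kernel. Mixing makes the kernel compact, hence trivial. So mixing $\mathbb R^d$-actions are free.

For countable $G$, Tucker-Drob [TD] proved that almost every stabilizer of a mixing action equals one finite normal subgroup. So faithful mixing actions are free. Conversely, for $g\ne e$, the condition $a^g=\mathrm{id}$ is closed and conjugacy invariant, and it excludes Bernoulli actions. ∎

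## 6. Proof of Theorem C

### Part 1

Write $U=\{c:d_\beta(c,c_0)<r\}$. Choose an observable $\gamma$ refining $\beta$, and $\varepsilon>0$, such that
$$\{c:d_\gamma(c,b)<\varepsilon\}\subset W,\qquad\max\{d_\beta(a,c_0),d_\beta(b,c_0)\}<r-4\varepsilon .$$
Put $\alpha^0=\gamma$. Theorem B gives $\alpha^1$ with the law of $\gamma$ and
$$\sup_g\|L^a_{\alpha^1}(e,g)-L^b_\gamma(e,g)\|<\varepsilon.$$

Let $\xi=(\alpha^0,\alpha^1)$. By mixing, there is a window $K$ with $\operatorname{dep}(\xi,\xi\circ a^g)<\varepsilon$ for $g\notin K$. Take $N>1/\theta$, and take $I$ from Lemma 3 with $k=2$. For $0\le n\le N$, define
$$\gamma^n=\alpha^1\ \text{ on }\{I\le n\},\qquad\gamma^n=\alpha^0\ \text{ on }\{I>n\}.$$
By (a), each $\gamma^n$ has the law of $\gamma$. With $t=n/N$, we claim that for all $g$,
$$\|L^a_{\gamma^n}(e,g)-(1-t)L^a_{\alpha^0}(e,g)-tL^a_{\alpha^1}(e,g)\|\le3\varepsilon.\tag{6}$$

Let $P_{ij}$ be the law of $(\alpha^i(x),\alpha^j(gx))$, and let $(p_{ij})$ be the law of $(1_{I(x)\le n},1_{I(gx)\le n})$. By (c), $L^a_{\gamma^n}(e,g)$ is within $\varepsilon$ of $\sum p_{ij}P_{ij}$.

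- If $g\in K$, then by (a) and (b), $(p_{ij})$ is within $\varepsilon$ of the diagonal law with weights $1-t$ and $t$.
- If $g\notin K$, every $P_{ij}$ is within $\varepsilon$ of $\operatorname{law}\gamma\otimes\operatorname{law}\gamma$. Any two convex combinations of the $P_{ij}$ are then within $2\varepsilon$.

This proves (6).

By (F1), $\gamma^n=\gamma^{n-1}\circ\tau_n$ with $\tau_n$ supported in $\{I=n\}$. Put $\varphi_n=\tau_1\cdots\tau_n$ and $a_n=\varphi_na\varphi_n^{-1}$. Then $L^{a_n}_\gamma=L^a_{\gamma^n}$, and $\psi_n=\varphi_{n-1}\tau_n\varphi_{n-1}^{-1}$ has support of measure at most $1/N$.

Since $\gamma^N=\alpha^1$, we have $a_N\in W$. By (6), $L^{a_n}_\beta(e,g)$ is within $4\varepsilon$ of $(1-t)L^a_\beta(e,g)+tL^b_\beta(e,g)$ for all $g$. Convexity of the norm gives $a_n\in U$. ∎

### Part 2

Consider a continuous action of a Polish group on a Polish space. Given an open set $U$ containing a point and an identity neighbourhood $V$, the *local orbit* consists of the points reachable by steps in $V$ without leaving $U$. The action is *turbulent* if every orbit is dense and meager and every local orbit is somewhere dense.

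The free mixing actions form a Polish space. Indeed, freeness is a weak $G_\delta$ condition for countable $G$ [K2, §10], and it is automatic for $\mathbb R^d$. Conjugation is continuous because
$$d_\beta(\varphi c\varphi^{-1},\psi a\psi^{-1})\le2\mu\{\beta\circ\varphi\ne\beta\circ\psi\}+d_{\beta\circ\psi}(c,a).$$
Orbits are dense by Theorem A. Local orbits are somewhere dense by Part 1 and Proposition 5. It remains to prove that orbits are meager.

**Two disjoint actions.** There are a countable subgroup $\Gamma\le G$ and free mixing $G$-actions $b_1,b_2$ whose restrictions to $\Gamma$ are disjoint. We use the fact that Bernoulli actions of a countable amenable group are disjoint from its zero-entropy actions [GTW].

- For countable $G$, take $\Gamma=G$, a Bernoulli action, and a free mixing action of zero entropy. The latter exists by Danilenko [D, Theorem 0.1].
- For $G=\mathbb R^d$, take $\Gamma=\mathbb Ze_1$. Let $b_1$ be translation of the Poisson process, whose restriction to $\Gamma$ is Bernoulli. Let $b_2$ be the action of a unipotent subgroup $\mathbb R^d\le \mathrm{SL}_{d+1}(\mathbb R)$ on a compact lattice quotient. It is mixing by the Howe–Moore theorem, and unipotent translations have zero entropy.

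**Meagerness.** Fix a uniformly distributed $\beta:X\to\{0,1\}$. For an action $c$, let $P_c$ be the law of $(\beta(c^gx))_{g\in\Gamma}$. It depends weak-$*$ continuously on $c$.

Let $\bar d(P,Q)$ be the least probability of disagreement at $e$ over all $\Gamma$-invariant couplings of $P$ and $Q$. This satisfies the triangle inequality, and by compactness it is weak-$*$ lower semicontinuous.

Let $V=\{\varphi:\mu\{\beta\circ\varphi\ne\beta\}<1/8\}$ and fix $a$. Every $c$ in $V\cdot a$, and hence in its closure, satisfies $\bar d(P_c,P_a)\le1/8$.

If this closure had interior, Theorem A would put conjugates $c_1$ of $b_1$ and $c_2$ of $b_2$ in it. Then $\bar d(P_{c_1},P_{c_2})\le1/4$, whereas disjointness gives $\bar d(P_{c_1},P_{c_2})=1/2$. So $V\cdot a$ is nowhere dense. Countably many translates of it cover the orbit, which is therefore meager. This proves turbulence.

**Nonclassifiability.** Hjorth's theorem [H, Theorem 3.18] concerns Baire measurable maps from a turbulent space to countable structures that send each orbit into one isomorphism class. It says that such a map sends a comeager set into one isomorphism class.

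A Borel classification on a nonmeager invariant Borel set, extended by a constant, would thus yield a nonmeager orbit. This is impossible. Finally, mixing rank-one transformations form a dense $G_\delta$ subset of $\mathrm{Mix}(\mathbb Z)$ [B1]. ∎

## 7. Proof of Theorem D

Let $(\Omega,m)$ be a standard nonatomic infinite $\sigma$-finite measure space. A measure-preserving action is *mixing* if $m(a^gA\cap B)\to0$ as $g\to\infty$, for all $A,B$ of finite measure. The leash topology is generated by the pseudometrics
$$\sup_g|m(a^gA\cap B)-m(b^gA\cap B)|,\qquad m(A),m(B)<\infty.$$
For $\mathbb Z$ this is the space $\mathbf{Mix}_\infty$ of [R3]. A mixing automorphism is aperiodic, since a set of finite positive measure cannot be fixed by a nonzero power.

Let $a$ be free and mixing, and let $b$ be mixing. Fix disjoint sets $B_1,\dots,B_r$ of finite positive measure, with union $B$. It suffices to find disjoint sets $A_i$ with $m(A_i)=m(B_i)$ such that $m(a^gA_i\cap A_j)$ is uniformly close to $m(b^gB_i\cap B_j)$. Indeed, some automorphism then carries each $A_i$ to $B_i$. Fix $\varepsilon>0$ and $N\ge1$.

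**Claim.** *For every finite window $K$ and every set $W$ of finite measure, there are disjoint sets $A'_i\subset\Omega\setminus W$ with $m(A_i')=m(B_i)/N$ and*
$$m(a^gA'_i\cap A'_j)=\frac{\theta(g)}N\,m(b^gB_i\cap B_j),\qquad 1-\varepsilon\le\theta(g)\le1\qquad(g\in K).$$

*Proof.* Choose a finite Følner set $F$ with $\theta(g):=|gF\cap F|/|F|\ge1-\varepsilon$ on $K$. Put $D=\bigcup_{h\in F}(b^h)^{-1}B$.

Join $x$ to $a^sx$ for $s\in(KF)^{-1}KF\setminus\{e\}$. By freeness, this Borel graph has no loops off an invariant null set. It has bounded degree, so it has a finite Borel proper colouring [KST]. Some colour class has infinite measure.

Remove from this class the finite-measure set $\bigcup_{h\in F}(a^h)^{-1}W$, and choose a subset $E$ of measure $m(D)/(N|F|)$. The sets $a^hE$, for $h\in KF$, are disjoint. Let $\iota:D\to E$ be an isomorphism that divides measure by $N|F|$, and set
$$A_i'=\bigcup_{h\in F}a^h\,\iota\big((b^h)^{-1}B_i\big).$$
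For $g\in K$, each $h\in F$ with $gh\in F$ contributes exactly $m(b^gB_i\cap B_j)/(N|F|)$ to $m(a^gA_i'\cap A_j')$. There are no other contributions. ∎

Choose a finite window $K_0$ with $m(b^gB\cap B)<\varepsilon$ for $g\notin K_0$. For $n=1,\dots,N$, we construct sets $A^n_i$ and a finite window $K_n\supset K_{n-1}$. Write $A^{\le n}=\bigcup_{l\le n}\bigcup_iA^l_i$.

- Obtain the sets $A^n_i$ from the Claim, with $K=K_{n-1}$ and $W=\bigcup_{g\in K_{n-1}}a^gA^{\le n-1}$.
- By mixing, choose $K_n$ so that $m(a^gA^{\le n}\cap A^{\le n})<\varepsilon$ for $g\notin K_n$.

The sets $A_i=\bigcup_nA^n_i$ are disjoint and have the required measures. Expand
$$m(a^gA_i\cap A_j)=\sum_{l,l'}m(a^gA^l_i\cap A^{l'}_j).$$
A term with $l\ne l'$ vanishes whenever $g\in K_{\max(l,l')-1}$.

If $g\in K_0$, only the diagonal terms remain. Their sum is within $\varepsilon\, m(B)$ of $m(b^gB_i\cap B_j)$.

If $g\notin K_0$, take $n$ with $g\in K_n\setminus K_{n-1}$, or take $n=N+1$ if $g\notin K_N$.

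- The terms with $\max(l,l')<n$ total less than $\varepsilon$.
- The terms with $\max(l,l')=n$ total at most $2m(B)/N$.
- Among the terms with $\max(l,l')>n$, only diagonal ones remain. By the Claim, they total at most $m(b^gB\cap B)<\varepsilon$.

So in this case both $m(a^gA_i\cap A_j)$ and $m(b^gB_i\cap B_j)$ lie in $[0,\,2\varepsilon+2m(B)/N]$. Taking $\varepsilon$ small and $N$ large proves the theorem. ∎

## 8. Proof of Theorem E

We use the Friedgut–Kalai–Naor theorem [FKN]: for every $\rho>0$ there is $\kappa>0$, independent of $n$, such that a function $\{\pm1\}^n\to\{\pm1\}$ within $\kappa$ in $L^2$ of a linear form $\sum c_ix_i$ is within $\rho$ of some $\pm x_i$.

Take $\rho=1/20$ and a corresponding $\kappa\le1/40$. Fix $d$ with $4\sqrt{2/d}<\kappa^2$.

**The actions.** Let $G$ be free on $s_1,\dots,s_d,t_1,t_2,\dots$. Its Cayley tree has an edge $\{g,gu\}$ of *type* $u$ for each $g$ and each generator $u$.

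Define a random function $\sigma_n:G\to\{\pm1\}$ as follows. The value $\sigma_n(e)$ is uniform. The edge increments $\sigma_n(g)\sigma_n(gu)$ are independent of each other and of $\sigma_n(e)$. They have mean $1/2$ on edges of types $s_1,\dots,s_d,t_n$, and mean $0$ on all other edges. Define $\sigma_\infty$ in the same way, but with mean $1/2$ only on the types $s_1,\dots,s_d$.

These laws are invariant under left translation. Let $b$ be the shift action for $\sigma_\infty$. Let $a$ be the shift action for the independent family $\sigma=(\sigma_n)_{n<\infty}$. Both are free, since the increments of type $s_1$ form a Bernoulli factor.

To check mixing, consider two monomials in one of the processes, supported in a finite subtree $T$ and in $gT$. For all but finitely many $g$, these subtrees are disjoint. The covariance is then zero unless both monomials have odd degree. In that case its absolute value is at most the product of the edge means along the path joining the subtrees. This tends to $0$, since only finitely many types have nonzero mean. So each process is mixing, and so is the product $a$.

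On any finite subtree, $\sigma_n$ and $\sigma_\infty$ have the same law for large $n$. Approximating observables by cylinder functions and using (F1) and (F2), we get $b\prec a$.

**A spectral estimate.** The space of $a$ is the product of the independent coordinates $\sigma(e)$ and the vector-valued edge increments. Hence
$$L^2=\bigoplus_S\mathcal H_S,$$
where $S$ ranges over finite sets of edges. Here $\mathcal H_S$ is the tensor product of $L^2(\sigma(e))$ with the spaces of mean-zero functions of the increments on the edges of $S$.

Let $U_g$ be the Koopman operator that replaces each $\sigma(h)$ by $\sigma(gh)$. Let $u$ be a generator or the inverse of a generator, and let $\epsilon_u$ be the edge $\{e,u\}$. Since $\sigma(u)$ is a function of $\sigma(e)$ and the increment on $\epsilon_u$,
$$U_u\mathcal H_S\subset\mathcal H_{uS\setminus\{\epsilon_u\}}\oplus\mathcal H_{uS\cup\{\epsilon_u\}}.\tag{7}$$

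Label each nonempty $S$ by the first letter of a longest reduced word among the endpoints of its edges, breaking ties arbitrarily. Let $Q_u$ be the projection onto the sum of the $\mathcal H_S$ with label $u$. Let $Q_0$ be the projection onto $\mathcal H_\varnothing$.

Suppose $S$ is nonempty and its label is not $u^{-1}$. Then all longest endpoints of $uS$ begin with $u$ and have length at least $2$. So both sets on the right of (7) have label $u$. Also $U_u\mathcal H_\varnothing\subset\mathcal H_\varnothing\oplus\mathcal H_{\{\epsilon_u\}}$, and $\{\epsilon_u\}$ has label $u$. Therefore
$$(1-Q_u)\,U_u\,(1-Q_{u^{-1}})=Q_0U_uQ_0 .$$
For a real unit vector $f$, it follows that
$$\langle U_uf,f\rangle\le\langle U_uQ_0f,Q_0f\rangle+\|Q_uf\|_2+\|Q_{u^{-1}}f\|_2 .$$

The operator $Q_0U_{s_i}Q_0$ multiplies $\prod_{n\in A}\sigma_n(e)$ by $2^{-|A|}$. Suppose $f$ has mean zero, and put $w=\sum_n\langle f,\sigma_n(e)\rangle^2$. Average over $u=s_1,\dots,s_d$. Since the projections are mutually orthogonal, the Cauchy–Schwarz inequality gives
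$$\frac1d\sum_{i=1}^d\langle U_{s_i}f,f\rangle\le\frac w2+\frac{1-w}4+\sqrt{2/d}.\tag{8}$$

**The contradiction.** Suppose $b$ lies in the leash closure of the class of $a$. Apply this to the observable $\sigma_\infty(e)$. For every $\varepsilon>0$ we obtain a mean-zero $\{\pm1\}$-valued function $f$ with
$$\langle U_{s_i}f,f\rangle>\tfrac12-\varepsilon\quad(i\le d),\qquad|\langle U_{t_n}f,f\rangle|<\varepsilon\quad\text{for all }n.$$
For small $\varepsilon$, (8) gives $1-w\le4(\varepsilon+\sqrt{2/d})<\kappa^2$. So $f$ is within $\kappa$ of a finite sum $\lambda=\sum c_n\sigma_n(e)$.

The function $\operatorname{sign}\lambda$, with $\operatorname{sign}0=1$, is pointwise at least as close to $\lambda$ as $f$ is. By the Friedgut–Kalai–Naor theorem, it is within $\rho$ of some $\pm\sigma_n(e)$. Thus $f$ is within $\rho+2\kappa\le1/10$ of $\pm\sigma_n(e)$. For this $n$,
$$\langle U_{t_n}f,f\rangle\ge\tfrac12-\tfrac2{10},$$
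which is a contradiction for small $\varepsilon$. ∎

**Remark.** Theorem A fails for every countable $G$ containing the free group $F_2$. The positive definite functions $e^{-|g|/n}$ on $F_2$, extended by zero, define mixing Gaussian $G$-actions. These have sets of measure $1/2$ that become almost $F_2$-invariant as $n\to\infty$. They therefore cannot all be weakly contained in a Bernoulli action, whose restriction to $F_2$ has a spectral gap. We do not decide whether Theorem A fails for every nonamenable countable group.
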